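# The pole of the fundamental solution of a nondivergence elliptic operator, without Dini conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=A(x):D^2$ be uniformly elliptic in $\mathbb R^n$, $n\ge3$. Its fundamental solution is known to be asymptotic to that of the frozen operator in two cases: when $A$ has Dini mean oscillation, and when $A$ is square-Dini continuous and a certain singular integral converges. We give a necessary and sufficient condition for all continuous $A$, with no restriction on the modulus of continuity. It is the convergence of an explicit series of multilinear singular integrals of $A$. If the $(k+1)$-st power of the $L^{k+1}$ mean oscillation is Dini at the pole, the first $k$ terms suffice, and this is sharp for every $k$. For all VMO coefficients we find the leading term of the singular solution at every pole, and show that the classical asymptotics holds at almost every pole.

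## 1. Introduction

### 1.1. Known results

For a constant positive definite matrix $M$, the fundamental solution of $-M:D^2$ is
$$\Gamma_M(x)=\frac{(M^{-1}x\cdot x)^{(2-n)/2}}{(n-2)|S^{n-1}|\sqrt{\det M}}.$$
Call a positive nondecreasing function $\omega$ on $(0,1]$ an *admissible modulus* if $\omega(0+)=0$ and $\omega(r)r^{-\nu}$ is nonincreasing for some $\nu\in(0,1)$. To my knowledge, the best results on the asymptotics at the pole are the following two.

**Maz'ya and McOwen** [MM2, Theorem 3] assume $A\in C^\omega$ with $\omega$ admissible and $\sigma(r)=\int_0^r\omega(t)^2\,dt/t<\infty$. For a fixed small $\rho$, put
$$I_y(r)=-\int_{|z|<\rho,\ |A(y)^{-1/2}z|>r}(A(y+z)-A(y)):D^2\Gamma_{A(y)}(z)\,dz. \tag{1.1}$$
This is their integral for $A(y)=I$, transported to general $A(y)$ by their affine change of variables. If $|I_y(r)-I_y(0)|\le\vartheta(r)\to0$ for all $y$, they construct a fundamental solution $\Gamma_{A(y)}(x-y)(1+H)$ with $H=O(\omega+\sigma+\vartheta)$ in scaled $W^{2,p}$ means on annuli. In [MM1] they treat the adjoint equation under the square-Dini condition.

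**Dong, Kim and Lee** [DKL1], following [HK, KL], assume that $A$ has Dini mean oscillation (DMO). They prove that the Green function and its first two $x$-derivatives are asymptotic to those of the frozen operator. DMO is also the hypothesis of the Harnack inequality for the adjoint equation in [DEK, DKL2].

For general coefficients, Bauman [B2] and Escauriaza [E2] bound the Green function, up to multiplicative constants, in terms of a positive adjoint solution. The bound $G\le C|x-y|^{2-n}$ can fail for continuous coefficients [B1].

### 1.2. Setting

Write $\|f\|_{q,E}=(|E|^{-1}\int_E|f|^q)^{1/q}$ for normalized norms. Let $A_{y,r}$ be the mean of $A$ over $B_r(y)$, and put
$$\omega_q(y,r)=\|A-A_{y,r}\|_{q,B_r(y)}.$$
Throughout, $n\geq 3$, and $A$ is symmetric and measurable on $\mathbb R^n$ with $\lambda I\le A\le\lambda^{-1}I$. The only standing regularity assumption is **VMO**: $\omega_1(y,r)\le\eta(r)$ for all $y,r$, where $\eta$ is nondecreasing and $\eta(0+)=0$. This includes all uniformly continuous $A$. Let $\Omega$ be a bounded $C^{1,1}$ domain.

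Put $\Gamma_{y,r}(x)=\Gamma_{A_{y,r}}(x-y)$. If $A$ is continuous at $y$, it can be replaced below by $\Gamma_{A(y)}(x-y)$, with relative error $O(|A_{y,r}-A(y)|)$.

**Definition.** A point $y\in\Omega$ is a *classical pole* if $Lu=0$ has a strong solution in a punctured neighborhood of $y$ with $u(x)/\Gamma_{y,|x-y|}(x)\to1$ as $x\to y$.

We measure errors by
$$N_p(u;y,r)=\sum_{j=0}^2r^{n-2+j}\|D^ju\|_{p,B_{2r}(y)\setminus B_r(y)}.$$
For $p>n$ this controls $r^{n-2}|u|+r^{n-1}|Du|$ pointwise on the annulus. With $\langle a\rangle=\max(a,1/a)$, set
$$\Theta_{q,\alpha}(y,r)=r^\alpha+\sup_{0<t\le1}\langle t/r\rangle^{-\alpha}\omega_q(y,t),\qquad 0<\alpha<1.$$
Since $\omega_q\le C\eta^{1/q}$, this tends to $0$ with $r$, uniformly in $y$.

Fix a radial $\psi\in C_c^\infty(B_1)$ with $\psi\ge0$, $\psi>0$ on $\overline{B_{1/2}}$ and $\int\psi=1$. Put $\psi_s=s^{-n}\psi(\cdot/s)$. The averaged Green function $G^s(\cdot,y)$ solves $-LG^s=\psi_s(\cdot-y)$ in $\Omega$ with zero boundary values.

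An *adjoint solution* is a function $V\in L^q_{\rm loc}$, for some $q>1$, with $\int VL\varphi=0$ for all $\varphi\in C_c^\infty$. Fix any nonzero adjoint solution $W\ge0$ in $\Omega'=\{\operatorname{dist}(\cdot,\Omega)<3\}$; one exists by §2. Put
$$m_y(r)=\int\psi_r(z-y)W(z)\,dz,\qquad 0<r\le1 .$$

### 1.3. New results

**Theorem 1 (all VMO coefficients).** Let $2\le p<\infty$, $0<\alpha<1$, $y\in\Omega$, and $0<d\le\min(1,\operatorname{dist}(y,\partial\Omega))$.

(a) As $s\to0$, $G^s(\cdot,y)/m_y(s)$ converges in $W^{2,p}$ away from $y$ to a solution $Z_y$ of $LZ_y=0$ in $\Omega\setminus\{y\}$, and
$$N_p\big(m_y(r)Z_y-\Gamma_{y,r};y,r\big)\le C\,\Theta_{p,\alpha}(y,r),\qquad 0<r\le d/8. \tag{1.2}$$
Here $C=C(n,\lambda,\eta,p,\alpha,\Omega,d)$.

(b) The following are equivalent:

- $y$ is a classical pole;
- $m_y(r)$ has a limit $m_y(0)\in(0,\infty)$ as $r\to0$;
- $G^s(\cdot,y)$ has a nonzero limit $G(\cdot,y)$ away from $y$ as $s\to0$.

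In that case $G(\cdot,y)=m_y(0)Z_y$ and $N_p(G(\cdot,y)-\Gamma_{y,r};y,r)\to0$.

(c) Almost every $y\in\Omega$ is a classical pole. For $f\in L^n(\Omega)$, the solution of $-Lu=f$, $u|_{\partial\Omega}=0$, is $u(x)=\int_\Omega G(x,y)f(y)\,dy$.

The main theorem computes $m_y(r)$ from the coefficients. For a matrix field $F$, let $T_MF=\sum_{i,j}\partial_i\partial_j(\Gamma_M*F_{ij})$. Fix $\rho\in(0,1]$. For $0<t\le\rho$ and $M=A_{y,t}$, define
$$b(x)=(A(y+tx)-M)\mathbf 1_{\{|x|<\rho/t\}},\qquad Pf=T_M(bf)-\int\psi\,T_M(bf).$$
With $\tilde\psi=-\operatorname{div}(x\psi)$, set
$$c_j(y,t)=\int\tilde\psi\,P^j1,\qquad J_k(y,r)=\int_r^\rho\sum_{j=1}^kc_j(y,t)\,\frac{dt}t,\qquad 1\le k\le\infty .$$
Thus $c_j$ is a $j$-linear expression in $b$, built from constant-coefficient singular integrals. We use one of two hypotheses at the single point $y$.

- $(H_k)$, for $1\le k<\infty$: $\quad\int_0^1\omega_{k+1}(y,t)^{k+1}\,dt/t<\infty$.
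- $(H_\infty)$: $\quad\operatorname{ess\,osc}_{B_\rho(y)}A\le\delta_0$, where $\delta_0=\delta_0(n,\lambda,\alpha)>0$ is fixed in §5.

For finite $k$, the hypotheses weaken as $k$ grows. **If $A$ is continuous at $y$, then $(H_\infty)$ holds for small $\rho$.** Put $\sigma_\infty(y,r)=r^\alpha$ and
$$\sigma_k(y,r)=r^\alpha+\int_0^1\min(1,r/t)^\alpha\,\omega_{k+1}(y,t)^{k+1}\frac{dt}t .$$
Under $(H_k)$, $\sigma_k(y,r)\to0$ as $r\to0$.

**Theorem 2 (explicit criterion).** Let $1\le k\le\infty$ and assume $(H_k)$ at $y\in\Omega$. There is a real number $a_y$ such that
$$|\log m_y(r)+J_k(y,r)-a_y|\le C\sigma_k(y,r),\qquad 0<r\le\rho. \tag{1.3}$$
Consequently, as $x\to y$,
$$Z_y(x)=(1+o(1))\,e^{-a_y}\,e^{J_k(y,|x-y|)}\,\Gamma_{y,|x-y|}(x).$$
**The pole $y$ is classical if and only if $J_k(y,r)$ has a finite limit $J_k(y,0)$ as $r\to0$.** In that case
$$N_p(G(\cdot,y)-\Gamma_{y,r};y,r)\le C\big(\Theta_{p,\alpha}(y,r)+\sigma_k(y,r)+|J_k(y,r)-J_k(y,0)|\big) \tag{1.4}$$
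whenever $r\le\min(\rho,d/8)$ and the last two terms are at most $1$. The constants depend only on $k$, $\rho$ and the quantities listed in Theorem 1.

**Theorem 3 (sharpness at every order).** Let $\Omega=B_1$, $\rho=1$ and $1\le k<\infty$. Let $\omega$ be any admissible modulus with $\int_0^1\omega^{k+1}dt/t=\infty$. Each of the following occurs for some $A\in C^\omega(\mathbb R^n)$ with $\|A-I\|_\infty$ arbitrarily small.

1. $J_k(0,r)$ converges, but $|x|^{n-2}Z_0(x)\to\infty$ and $0$ is not a classical pole.
2. $J_k(0,r)\to-\infty$, but $0$ is a classical pole.

For $k=1$, the first example also satisfies $|I_y(r)-I_y(0)|\le C\omega(r)$ for all $y\in\Omega$ and $r\le1/4$. Thus the theorem of [MM2] fails for every admissible modulus that is not square-Dini.

**Corollary 4.** Assume either that $k<\infty$ and the integral in $(H_k)$ is locally bounded in $y\in\Omega$, or that $k=\infty$ and $(H_\infty)$ holds at all $y\in\Omega$ with a common $\rho$. The following are equivalent. In each, $K$ ranges over the compact subsets of $\Omega$, and constants may depend on $K$.

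1. $J_k$ is bounded on $K\times(0,\rho]$.
2. $G(x,y)\asymp|x-y|^{2-n}$ for a.e. $y\in K$ and $0<|x-y|\le r_K$.
3. Every nonnegative adjoint solution $V$ in a ball $B_{4r}(x)\subset K$, $r\le1$, satisfies $\operatorname{ess\,sup}_{B_r(x)}V\le C\operatorname{ess\,inf}_{B_r(x)}V$.

**Comparison with earlier work.** Section 6 shows that the case $k=1$ of Theorem 2 already contains [MM2, Theorem 3], with the same remainder, and proves the converse at each pole. The same case covers DMO coefficients. Finite values of $k$ cover every modulus $|\log r|^{-a}$, $a>0$, by taking $(k+1)a>1$. They also cover all $W^{1,n}$ coefficients, which may be discontinuous. The case $k=\infty$ covers all continuous coefficients.

Two earlier refinements are not extended here. Second derivatives are controlled in $L^p$ means, as in [MM2], rather than pointwise as in [DKL1]. Also, the auxiliary one-point results of [MM2] allow merely measurable coefficients away from the pole.

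**Sources of the method.** Dividing by a positive adjoint solution is Bauman's idea [B2]. Lemmas 1–4 are quantitative versions of facts close to those in [B2, E1], proved by a Campanato iteration in the style of [DK]. The examples are radial operators of Gilbarg–Serrin type [GS]. The hierarchy $(H_k)$ is analogous to the Hartman–Wintner and Harris–Lutz refinements of Levinson's theorem for ordinary differential equations.

## 2. Preliminaries

In §§2–5 we translate $y$ to $0$ and omit it from the notation. In §§2–3, constants depend only on $n,\lambda,\eta$ and the exponents involved, unless a domain is specified.

**$L^p$ theory.** We use the results of Chiarenza, Frasca and Longo [CFL1, CFL2]. For $1<p<\infty$ and a bounded $C^{1,1}$ domain $U$, the map
$$L:W^{2,p}(U)\cap W_0^{1,p}(U)\to L^p(U)$$
is an isomorphism. The norm of its inverse is bounded in terms of $n,\lambda,\eta,p,U$. The interior $W^{2,p}$ estimates hold, and strong solutions of $Lu=0$ belong to $W^{2,p}_{\rm loc}$ for every finite $p$.

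By the Calderón–Zygmund theorem, $T_M$ is bounded on $L^p(\mathbb R^n)$, uniformly for $\lambda I\le M\le\lambda^{-1}I$. Moreover, $M:D^2(T_MF)=-\partial_i\partial_jF_{ij}$. Hence, if $V$ is an adjoint solution in a neighborhood of a closed ball $\overline B$, then
$$V-T_M(\mathbf 1_B(A-M)V)\quad\text{is $M$-harmonic in }B, \tag{2.1}$$
meaning that it is annihilated there by $M:D^2$.

**Existence of $W$.** Take a ball $B\supset\overline{\Omega'}$ and $x_0\in B\setminus\overline{\Omega'}$. For $f\in L^n(B)$, solve $-Lu=f$ with zero boundary values. The functional $f\mapsto u(x_0)$ is represented by some $W\in L^{n/(n-1)}(B)$, which is an adjoint solution in $\Omega'$. It is nonnegative and nonzero there, by the weak and strong maximum principles [GT, Theorems 9.1 and 9.6].

**Doubling** [FS]. Let $V\ge0$ be an adjoint solution near $\overline{B_1}$, and test with $\varphi=(1-|x|^2)_+^2$. In $B_1$,
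$$L\varphi=8Ax\cdot x-4(1-|x|^2)\operatorname{tr}A .$$
This is bounded, and is at least a positive constant near $\partial B_1$. Thus $\int_{B_1}V\le C\int_{B_{1-c}}V$. By scaling and chains of balls, nonnegative adjoint solutions are locally doubling. In particular $m(r)>0$.

**The majorant $\Theta=\Theta_{q,\alpha}$.** For $1\le q<\infty$ and $r,s\in(0,1]$,
$$\omega_q(s)\le\Theta(s)\le\langle s/r\rangle^\alpha\Theta(r),\qquad \|A-A_{0,r}\|_{q,B_s}\le C\langle s/r\rangle^\alpha\Theta(r). \tag{2.2}$$
The first two inequalities follow from the definition. The last follows by telescoping the means of $A$ over dyadic radii. Since $\omega_q(s)\le C\omega_q(s')$ for $s\le s'\le2s$, we also have
$$\Theta(r)^q\le Cr^{\alpha q}+C\int_0^1\langle s/r\rangle^{-\alpha q}\omega_q(s)^q\frac{ds}s. \tag{2.3}$$

## 3. Adjoint solutions

For a scalar function $V$, write $V_r=\int\psi_rV$ and $E_V(r)=\|V-V_r\|_{1,B_r}$. Note that $E_V(r)\le C\|V-c\|_{1,B_r}$ for every constant $c$.

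**Lemma 1.** Let $1<q<\infty$ and $r\le2$. Suppose that $V\in L^1(B_r)\cap L^s_{\rm loc}(B_r)$ for some $s>1$, that $F\in L^q(B_r)$, and that $\int VL\varphi=\int F:D^2\varphi$ for all $\varphi\in C_c^\infty(B_r)$. Then
$$\|V\|_{q,B_{r/2}}\le C(\|V\|_{1,B_r}+\|F\|_{q,B_r}).$$

*Proof.* Scale to $r=1$. Let $1\le q_1<q_2\le q$ with $1/q_1-1/q_2<1/n$. For bounded $g$, solve $L\varphi=g$ in $B_1$ with zero boundary values. Then $\varphi\in W^{2,p}$ for all finite $p$, and Sobolev's inequality gives
$$\|\varphi\|_{W^{2,q_2'}}+\|\varphi\|_{W^{1,q_1'}}\le C\|g\|_{L^{q_2'}}.$$
By density, we may test with $\zeta\varphi$, where $\zeta\in C_c^\infty(B_1)$. This gives
$$\int\zeta Vg=\int F:D^2(\zeta\varphi)-\int V(2AD\zeta\cdot D\varphi+\varphi L\zeta).$$
Hence $\|\zeta V\|_{L^{q_2}}\le C_\zeta(\|F\|_{L^q}+\|V\|_{L^{q_1}(\operatorname{supp}\zeta)})$. Iterate finitely many times, starting with $q_1=1$. ∎

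**Lemma 2.** Let $V\in L^1(B_r)$ be an adjoint solution in $B_r$, with $r\le1$. Let $1<q<\infty$ and $0<\theta\le1/4$. There is $a=a(q)>0$ such that, with $C$ independent of $\theta$,
$$\|V-V_r\|_{q,B_{r/2}}\le C\big(E_V(r)+|V_r|\omega_q(r)\big), \tag{3.1}$$
$$E_V(\theta r)\le C\big(\theta+\theta^{-n}\eta(r)^a\big)E_V(r)+C\theta^{-n}|V_r|\omega_q(r). \tag{3.2}$$

*Proof.* Put $M=A_{0,r}$. Lemma 1, applied to $V-V_r$ with $F=-V_r(A-M)$, gives (3.1).

Fix $s\in(1,q)$ and put $a=1/s-1/q$. Let $u=T_M(\mathbf 1_{B_{r/2}}(A-M)V)$. Write $V=V_r+(V-V_r)$. The $L^s$ bound for $T_M$, Hölder's inequality and (3.1) give
$$\|u\|_{s,B_{r/2}}\le C|V_r|\omega_q(r)+C\eta(r)^aE_V(r).$$
By (2.1), $h=V-V_r-u$ is $M$-harmonic in $B_{r/2}$. Therefore
$$\sup_{B_{\theta r}}|h-h(0)|\le C\theta\big(E_V(r)+\|u\|_{1,B_{r/2}}\big).$$
Also $\|u\|_{1,B_{\theta r}}\le C\theta^{-n}\|u\|_{1,B_{r/2}}$. Together these give (3.2). ∎

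In the next two lemmas, $W$ may be any nonzero nonnegative adjoint solution in $B_3$, and $m(r)=W_r$.

**Lemma 3.** For $1<q<\infty$, $0<\alpha<1$, $\varepsilon>0$ and $r,s\in(0,1]$,
$$m(s)\le C_\varepsilon\langle s/r\rangle^\varepsilon m(r), \tag{3.3}$$
$$\|W-m(r)\|_{q,B_r}\le Cm(r)\Theta_{q,\alpha}(r). \tag{3.4}$$

*Proof.* Lemma 1 and doubling give $\|W\|_{q,B_r}\le Cm(r)$. We claim that, for each $\theta_0\in(0,1)$,
$$\sup_{\theta_0\le\theta\le1}|m(\theta r)/m(r)-1|\to0\qquad(r\to0), \tag{3.5}$$
uniformly over all $A$ and $W$ with given $n,\lambda,\eta$.

Otherwise, take sequences $A_j$, $W_j$, $r_j\to0$ and $\theta_j\to\theta$ violating this. The functions $w_j=W_j(r_j\cdot)/(W_j)_{r_j}$ are bounded in $L^2$ on each fixed ball for large $j$. Along a subsequence, $w_j\rightharpoonup w\ge0$ in $L^2_{\rm loc}(\mathbb R^n)$. By VMO, we may also assume that $A_j(r_j\cdot)$ converges strongly in $L^2_{\rm loc}$ to a constant matrix $M$.

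Then $w$ is $M$-harmonic in $\mathbb R^n$ and $\int\psi w=1$. Liouville's theorem gives $w=1$. Thus $\int\psi_{\theta_j}w_j\to1$, a contradiction. Now (3.5) and doubling imply (3.3).

Put $e(r)=E_W(r)/m(r)\le C$ and $\Theta=\Theta_{q,\alpha}$. By (3.2) and (3.5), we can choose first $\theta$ and then $r_0$ so that
$$e(\theta r)\le\tfrac12\theta^\alpha e(r)+C\Theta(r),\qquad r\le r_0.$$
Since $\Theta(\theta r)\ge\theta^\alpha\Theta(r)$, it follows that
$$\frac{e(\theta r)}{\Theta(\theta r)}\le\frac12\frac{e(r)}{\Theta(r)}+C.$$
The ratio $e/\Theta$ is bounded on $[\theta r_0,1]$, because $\Theta(r)\ge r^\alpha$. Hence $e\le C\Theta$ on $(0,1]$.

For $r\le1/2$, (3.4) follows from (3.1) at radius $2r$ and from $|m(r)-m(2r)|\le CE_W(2r)$. For $r>1/2$, it follows from $\|W\|_{q,B_r}\le Cm(r)$. ∎

**Lemma 4.** Let $V$ be an adjoint solution in $B_r$, $r\le1$, with $\|V\|_{1,B_r}\le H$. Then $\kappa=\lim_{s\to0}V_s/m(s)$ exists, and $m(r)|\kappa|\le CH$. For $1<q<\infty$, $0<\gamma<1$ and $s\le r/2$,
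$$m(r)\Big|\frac{V_s}{m(s)}-\kappa\Big|+\|V-\kappa W\|_{q,B_s}\le C(s/r)^\gamma H. \tag{3.6}$$

*Proof.* Put $\kappa_s=V_s/m(s)$ and $X(s)=\|V-\kappa_sW\|_{1,B_s}/m(s)$. The adjoint solution $U=V-\kappa_sW$ satisfies $U_s=0$, and
$$V-\kappa_{\theta s}W=(U-U_{\theta s})-U_{\theta s}\frac{W-m(\theta s)}{m(\theta s)}.$$
Apply (3.2) to $U$, and use $|U_{\theta s}|\le C\theta^{-n}m(s)X(s)$. This gives
$$X(\theta s)\le C\frac{m(s)}{m(\theta s)}\big(\theta+\theta^{-n}\eta(s)^a+\theta^{-n}e(\theta s)\big)X(s).$$
Fix $\gamma_1\in(\gamma,1)$. Choosing first $\theta$ and then $r_0$, we get $X(\theta s)\le\theta^{\gamma_1}X(s)$ for $s\le\min(r,r_0)$.

For $\theta r_0s\le s'\le s\le r$, the identity $\kappa_{s'}-\kappa_s=U_{s'}/m(s')$ and doubling give
$$X(s')+|\kappa_{s'}-\kappa_s|\le CX(s).$$
Also $X(r)+|\kappa_r|\le CH/m(r)$. Therefore $\kappa$ exists, $m(r)|\kappa|\le CH$, and
$$X(s)+|\kappa_s-\kappa|\le C(s/r)^{\gamma_1}H/m(r),\qquad s\le r.$$
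By (3.3), $\|V-\kappa W\|_{1,B_s}\le C(s/r)^\gamma H$. Lemma 1 upgrades this to the $L^q$ bound. ∎

## 4. Proof of Theorem 1

In Steps 1 and 2, let $p\in(1,\infty)$ be any exponent with $n/p'>\alpha$. Fix $r\le d/8$, and put
$$M=A_{0,r},\qquad \Theta=\Theta_{p,\alpha}(r),\qquad H=r^{-n/p'},\qquad Y=W^{2,p}(\Omega\setminus\overline{B_r}).$$
Note that $H\Theta\ge1$.

**Step 1: construction of $Z$.** Let $\Lambda\in Y^*$ have norm at most $1$. By $L^p$ solvability, there is $V$ with $\|V\|_{L^{p'}(\Omega)}\le C$ and
$$\int_\Omega VL\varphi=-\Lambda(\varphi)\qquad\text{for all }\varphi\in W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega). \tag{4.1}$$
This $V$ is an adjoint solution in $B_r$. It satisfies $\|V\|_{1,B_r}\le CH$, and $\Lambda(G^s)=V_s$ for $s\le r$.

By Lemma 4, $\Lambda(G^s/m(s))\to\kappa$, uniformly in $\Lambda$. So $G^s/m(s)$ converges in $Y$ to a function $Z$ with $\Lambda(Z)=\kappa$. The limit does not depend on $p$ or $r$, and $LZ=0$ away from $0$.

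**Step 2: comparison with $\Gamma_M$.** Take $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$, and put $\zeta_s=\zeta(\cdot/s)$. Write
$$M:D^2(\zeta_s\Gamma_M)=-\delta+\mu_s,$$
where $\delta$ is the Dirac mass at $0$. The function $\mu_s$ is supported in $\{s/4\le|x|\le s/2\}$, with $|\mu_s|\le Cs^{-n}$ and $\int\mu_s=1$. We compare both $\Lambda(\Gamma_M)$ and $\kappa m(r)$ with $\int V\mu_r$.

First use $\varphi=(\zeta_d-\zeta_r)\Gamma_M$ in (4.1). We have $M:D^2\varphi=\mu_d-\mu_r$, $|D^2\varphi|\le C|x|^{-n}$ and $\|\Gamma_M-\varphi\|_Y\le C$. By (2.2),
$$\begin{aligned}\Big|\Lambda(\Gamma_M)-\int V\mu_r\Big|&\le C+C\big\||A-M|\,|x|^{-n}\big\|_{L^p(B_{d/2}\setminus B_{r/4})}\\&\le C+C\sum_{j\ge0}(2^jr)^{-n/p'}2^{j\alpha}\Theta\le CH\Theta .\end{aligned}$$

Next test the adjoint solution $U=V-\kappa W$ with $(\zeta_r-\zeta_s)\Gamma_M$, and let $s\to0$. By (3.6), $\int U\mu_s\to0$. Use (2.2), and (3.6) with $q=p'$ and $\gamma\in(\alpha,1)$, to obtain
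$$\Big|\int U\mu_r\Big|\le C\int_{B_{r/2}}|U||A-M||x|^{-n}\le C\sum_{j\ge1}2^{-j\gamma}H\,2^{j\alpha}\Theta\le CH\Theta.$$
Finally, (3.4) and $m(r)|\kappa|\le CH$ give $|\kappa\int W\mu_r-\kappa m(r)|\le CH\Theta$.

Combining the three estimates and taking the supremum over $\Lambda$ gives
$$\|m(r)Z-\Gamma_M\|_{W^{2,p}(\Omega\setminus\overline{B_r})}\le Cr^{-n/p'}\Theta_{p,\alpha}(r). \tag{4.2}$$

**Step 3: proof of (1.2).** Let $p\ge2$, so that $n/p'>1>\alpha$. Put $u=m(r)Z-\Gamma_M$. Then (4.2) bounds the second-derivative term in (1.2).

Choose $p_0\in(1,n/(n-1))$ with $n/p_0'>\alpha$. Then $p_0<p$ and $p_0<n/2$. For $f$ vanishing at large $|x|$ and $ap_0<n$, Hardy's inequality on rays gives
$$\||x|^{-a}f\|_{L^{p_0}(|x|>r)}\le C\||x|^{1-a}Df\|_{L^{p_0}(|x|>r)}.$$
Apply it to $\zeta_du$ with $a=2$, and to its gradient with $a=1$. Then (4.2), with exponent $p_0$, gives
$$\|u\|_{p_0,B_{2r}\setminus B_r}\le Cr^{2-n}\Theta_{p,\alpha}(r).$$
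In normalized norms on this annulus, $\|u\|_p+r\|Du\|_p\le C(r^2\|D^2u\|_p+\|u\|_1)$. This proves (a).

**Step 4: proof of (b).** By (1.2), $Z\ne0$. Since $G^s=m(s)(Z+o(1))$, the last two conditions in (b) are equivalent, and they give $G=m(0)Z$. Then (1.2) gives $N_p(G-\Gamma_{0,r};0,r)\to0$. Taking $p>n$ shows that $0$ is classical.

Conversely, let $u$ be as in the definition of a classical pole, and put $M=A_{0,r}$. By VMO, $u-\Gamma_M=o(r^{2-n})$ uniformly on $B_r\setminus B_{r/8}$. Also
$$L(u-\Gamma_M)=-(A-M):D^2\Gamma_M\qquad(x\neq0).$$
The interior estimate therefore gives
$$\|L(\zeta_ru)-\mu_r\|_{2,B_{r/2}\setminus B_{r/4}}=o(r^{-n}).$$
Away from $0$, $L(\zeta_ru)$ vanishes outside this annulus.

The number $\Phi=\int_{x\ne0}WL(\zeta_ru)$ is independent of small $r$, because $(\zeta_r-\zeta_s)u$ is an admissible test function for $W$. By (3.4), $\Phi=m(r)(1+o(1))$. Hence $\Phi>0$ and $m(r)\to\Phi$.

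**Step 5: proof of (c).** At Lebesgue points of $W$, $m_y(r)\to W(y)<\infty$. At a density point of $\{W=0\}$ in $\Omega$ we would have
$$\|W-m_y(r)\|_{1,B_r(y)}\ge(1-o(1))m_y(r),$$
contrary to (3.4). Thus $W>0$ a.e. in $\Omega$, and almost every pole is classical.

For fixed $x$, the functional $f\mapsto u(x)$ on $L^n(\Omega)$ has a kernel $g(x,\cdot)$. For small $s$, $G^s(x,y)=\int g(x,z)\psi_s(z-y)\,dz$. Letting $s\to0$ gives $G(x,y)=g(x,y)$ for a.e. $y$. ∎

## 5. Proof of Theorem 2

Fix $t\le\rho$, and put $R=\rho/t$ and $M=A_{0,t}$. For functions on $B_R$, define
$$[f]_{q,\beta}=\sup_{1\le s\le R}s^{-\beta}\|f\|_{q,B_s}.$$
Put $SF=T_MF-\int\psi T_MF$, so that $Pf=S(bf)$.

**Lemma 5.** Let $0<\beta<1$ and $1<q<\infty$, and let $F\in L^q$ vanish outside $B_R$. Then, with $C=C(n,\lambda,q,\beta)$,
$$[SF]_{q,\beta}\le C[F]_{q,\beta},\qquad \Big|\int\tilde\psi\,SF\Big|\le C[F]_{1,\beta}.$$

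*Proof.* For $1\le s\le R$, split $F$ at $|x|=2s$. The transform of the inner part has normalized $L^q(B_s)$ norm at most $Cs^\beta[F]_{q,\beta}$. On $B_s$, the transform of the outer part has gradient at most
$$C\int_{|z|>2s}|F(z)||z|^{-n-1}dz\le Cs^{\beta-1}[F]_{q,\beta}.$$
So the $L^q$ mean oscillation of $SF$ on $B_s$ is at most $Cs^\beta[F]_{q,\beta}$. Telescoping the means from $B_1$ to $B_s$, and using $\int\psi SF=0$, proves the first bound.

Since $\int\tilde\psi=0$,
$$\int\tilde\psi\,SF=\int F:D^2(\Gamma_M*\tilde\psi),\qquad |D^2(\Gamma_M*\tilde\psi)(x)|\le C(1+|x|)^{-n-1}. \tag{5.1}$$
This proves the second bound. ∎

Set $\varepsilon=(1-\alpha)/2$ and $\gamma=\alpha+\varepsilon<1$. Put $w=W(t\cdot)/m(t)$ and $v=w-1$. Then $\int\psi v=0$. Since $t\partial_t\psi_t=t^{-n}\tilde\psi(\cdot/t)$,
$$\frac{tm'(t)}{m(t)}=\int\tilde\psi\,v. \tag{5.2}$$

**Step 1: an approximate equation for $v$.** Let $g=v-Pw$. By (2.1), $g$ is $M$-harmonic in $B_R$. Since $\int\psi g=0$, it vanishes somewhere in $B_1$.

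Lemma 3 gives $[w]_{2,\varepsilon}\le C$, so Lemma 5 gives $\|g\|_{2,B_R}\le CR^\varepsilon$. The interior gradient estimate then gives $\|g\|_{2,B_s}\le CsR^{\varepsilon-1}$ for $1\le s\le R/2$. The same bound is immediate for $R/2\le s\le R$. Hence
$$v=P1+Pv+g,\qquad [g]_{2,\gamma}\le CR^{-\alpha}\le Ct^\alpha. \tag{5.3}$$
By Lemma 5, the operator norm of $P$ for $[\cdot]_{2,\gamma}$ is at most $C_0\|b\|_\infty$, where $C_0=C_0(n,\lambda,\alpha)$.

**Step 2: the case $k=\infty$.** Take $\delta_0=1/(2C_0)$. Under $(H_\infty)$, the norm of $P$ is at most $1/2$. Thus $|c_j(t)|\le C2^{-j}$ and $v=\sum_{j\ge1}P^j1+\sum_{j\ge0}P^jg$. By (5.2) and (5.3),
$$\Big|\frac{tm'(t)}{m(t)}-\sum_{j\ge1}c_j(t)\Big|\le Ct^\alpha. \tag{5.4}$$

**Step 3: the case $k<\infty$.** No smallness of $b$ is needed here. Iterating (5.3) gives
$$v=\sum_{j=1}^kP^j1+P^kv+\sum_{j=0}^{k-1}P^jg.$$
The last sum contributes $O(t^\alpha)$ to (5.2).

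Put $q=k+1$, $\beta=\alpha/q$ and $\Theta=\Theta_{q,\beta}(t)$. By (2.2), $[b]_{q,\beta}\le C\Theta$. By Lemma 3 and (2.2),
$$\|w-m(st)/m(t)\|_{q,B_s}\le Cs^{\beta+\varepsilon}\Theta,\qquad 1\le s\le R.$$
Telescoping these constants from $s=1$ gives $[v]_{q,\beta+\varepsilon}\le C\Theta$.

Hölder's inequality and Lemma 5 now give, by induction,
$$[P^jv]_{q/(j+1),\,(j+1)\beta+\varepsilon}\le C\Theta^{j+1},\qquad 0\le j\le k-1.$$
All the Lebesgue exponents here exceed $1$, and all the weight exponents lie in $(0,1)$. One more use of Hölder's inequality gives $[bP^{k-1}v]_{1,\gamma}\le C\Theta^{k+1}$.

The second bound of Lemma 5 needs only this $L^1$ norm. It yields $|\int\tilde\psi P^kv|\le C\Theta^{k+1}$. By (2.3),
$$\Big|\frac{tm'(t)}{m(t)}-\sum_{j=1}^kc_j(t)\Big|\le Ct^\alpha+C\int_0^1\langle s/t\rangle^{-\alpha}\omega_{k+1}(s)^{k+1}\frac{ds}s. \tag{5.5}$$

**Step 4: integration.** We have $\int_0^r\langle s/t\rangle^{-\alpha}dt/t\le C\min(1,r/s)^\alpha$. So (5.4) or (5.5) gives
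$$\int_0^r\Big|\frac d{dt}\big(\log m(t)+J_k(t)\big)\Big|\,dt\le C\sigma_k(r).$$
This proves (1.3). The formula for $Z$ and the criterion follow from Theorem 1.

At a classical pole,
$$\frac{m(0)}{m(r)}=\exp\big(J_k(r)-J_k(0)+O(\sigma_k(r))\big),$$
and
$$G-\Gamma_{0,r}=\frac{m(0)}{m(r)}\big(m(r)Z-\Gamma_{0,r}\big)+\Big(\frac{m(0)}{m(r)}-1\Big)\Gamma_{0,r}.$$
Together with (1.2), these prove (1.4). ∎

## 6. Consequences

### 6.1. The Maz'ya–McOwen theorem and its converse

Suppose $|A(y+z)-A(y)|\le\omega(|z|)$ for $|z|\le1$, where $\omega$ is admissible and square-Dini. Then $(H_1)$ holds. For $\alpha\in(\nu,1)$, admissibility gives $\Theta_{p,\alpha}\le C\omega$ and $\sigma_1\le C(\omega+\sigma)$. We claim that
$$J_1(y,r)=\text{const}+I_y(r)+O(\omega(r)+\sigma(r)). \tag{6.1}$$

Put $K_t^M=D^2(\Gamma_M*t\partial_t\psi_t)$. By (5.1),
$$c_1(y,t)=\int_{B_\rho}(A(y+z)-A_{y,t}):K_t^{A_{y,t}}(z)\,dz.$$
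Both $K_t^M$ and its derivatives in $M$ are bounded by $Ct(t+|z|)^{-n-1}$. The divergence theorem gives $\int_{B_\rho}K_t^M=O(t)$. Admissibility gives
$$\int_{B_\rho}\omega(|z|)\,t(t+|z|)^{-n-1}dz\le C\omega(t). \tag{6.2}$$
We may therefore replace $A_{y,t}$ by $M=A(y)$, first in the difference and then in the kernel, with error $O(t+\omega(t)^2)$. Integrating against $dt/t$ gives
$$J_1(y,r)=\text{const}-\int_{B_\rho}(A(y+z)-M):D^2(\Gamma_M*\psi_r)(z)\,dz+O(r+\sigma(r)).$$
Finally,
$$\big|D^2(\Gamma_M*\psi_r)(z)-\mathbf 1_{\{|M^{-1/2}z|>r\}}D^2\Gamma_M(z)\big|\le Cr(r+|z|)^{-n-1}.$$
So (6.2) gives (6.1).

Thus $y$ is classical exactly when $I_y(r)$ converges, and (1.4) gives the remainder $O(\omega+\sigma+\vartheta)$ of [MM2].

At any classical pole where $A$ is continuous, $G=G(\cdot,y)$ is also a fundamental solution in the distributional sense of [MM2]. Their pairing $\langle LG,\varphi\rangle$ is the improper integral of
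$$\varphi\,(A-A(y)):D^2G-A(y)DG\cdot D\varphi=-\operatorname{div}(\varphi A(y)DG).$$
Its integral over $\{|x-y|>r\}$ tends to $-\varphi(y)$, because $DG=D\Gamma_{A(y)}(\cdot-y)+o(r^{1-n})$ on $\partial B_r(y)$.

### 6.2. Dini mean oscillation

Suppose $\int_0^1\omega_1(y,t)\,dt/t<\infty$. Since $\omega_2^2\le C\omega_1$, hypothesis $(H_1)$ holds. Lemma 5 and (2.2) give $|c_1(y,t)|\le C\Theta_{1,\alpha}(y,t)$. This is integrable against $dt/t$ by (2.3), so $y$ is classical.

Under the uniform DMO condition of [DKL1], these bounds are uniform in $y$. The asymptotics then holds locally uniformly as $|x-y|\to0$, and hence in either variable.

### 6.3. Coefficients in $W^{1,n}$

Suppose $A\in W^{1,n}(B_1(y))$, and put $g=|DA|^{n/2}\in L^2$. The Sobolev–Poincaré inequality gives
$$\omega_n(y,t)^n\le Ct^n\|g\|_{1,B_t(y)}^2 .$$
Hardy's inequality then gives $\int_0^1\omega_n(y,t)^n\,dt/t\le C\int_{B_1(y)}|DA|^n$. So $(H_{n-1})$ holds. In dimension three, the linear and quadratic terms decide whether the pole is classical.

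### 6.4. Proof of Corollary 4

We show that each condition is equivalent to $\log W\in L^\infty_{\rm loc}(\Omega)$. The function $m_y(r)$ is positive and continuous for $r>0$, and tends to $W(y)$ a.e. as $r\to0$. So the condition on $W$ is equivalent to boundedness of $\log m_y(r)$ on each $K\times(0,1]$. By (1.3), applied at $r$ and at $\rho$, this is equivalent to condition 1.

By Theorem 1, for a.e. $y\in K$ and uniformly small $|x-y|$,
$$|x-y|^{n-2}G(x,y)\asymp W(y)/m_y(|x-y|).$$
This gives the equivalence with condition 2. For the converse direction, fix one small value of $|x-y|$.

Condition 3, applied to $W$, gives local boundedness of $\log W$. Conversely, let $V\not\equiv0$ be as in condition 3, and let $y\in B_r(x)$ be a Lebesgue point of $V$ and $W$. Rescale $B_{3r}(y)$ to $B_3$, and apply Lemma 4 to the pairs $(V,W)$ and $(W,V)$. With doubling, this gives
$$V(y)/W(y)\asymp\|V\|_{1,B_r(x)}/\|W\|_{1,B_r(x)}.$$
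If $W\asymp1$ on $K$, condition 3 follows. ∎

## 7. Proof of Theorem 3

**Step 1: an explicit family.** Let $h$ be continuous on $[0,\infty)$, with $h(0)=0$, $h=0$ on $[1/2,\infty)$ and $|h|\le1/(2n)$. With $\hat x=x/|x|$, put
$$A(x)=I+\frac{h(|x|)}{n-1}(I-n\,\hat x\otimes\hat x),\qquad A^\tau=I+\tau(A-I).$$
The matrix $A-I$ has zero spherical means, so $A_{0,t}=I$. For complex $|\tau|\le1$, define
$$Y_\tau(r)=\exp\Big(-n\int_r^1\frac{\tau h(s)}{1-\tau h(s)}\frac{ds}s\Big),\qquad W^\tau(x)=\frac{Y_\tau(|x|)}{1-\tau h(|x|)}.$$
Then $|W^\tau|\le C|x|^{-1}$ near $0$, and $W^\tau=1$ outside $B_{1/2}$.

For real $\tau$, $W^\tau$ is a positive adjoint solution for $A^\tau$ in $\mathbb R^n$. By rotation invariance, it suffices to check radial test functions. For these,
$$A^\tau:D^2\varphi=(1-\tau h)\varphi''+(n-1+\tau h)\varphi'/r .$$
Multiplying by $r^{n-1}W^\tau$ gives $(r^{n-1}Y_\tau\varphi')'$, whose integral over $(0,\infty)$ is zero.

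We take $W=W^1$, and put $m^\tau(r)=\int\psi_rW^\tau$.

**Step 2: computation of $J_k$.** For real $\tau$, the function $W^\tau-1-\tau T_I((A-I)W^\tau)$ is harmonic and belongs to $L^2(\mathbb R^n)$. Hence it vanishes. Therefore $w=W^\tau(t\cdot)/m^\tau(t)$ satisfies $w=1+\tau Pw$ exactly, where $P$ is the operator associated with $A$.

For small $|\tau|$, the Neumann series converges uniformly in $t$, by Lemma 5. Integrating (5.2) gives
$$\log m^\tau(1)-\log m^\tau(r)=\sum_{j\ge1}\tau^j\int_r^1c_j(0,t)\frac{dt}t. \tag{7.1}$$

The quotient
$$\frac{m^\tau(r)}{Y_\tau(r)}=\int\frac{\psi(x)}{1-\tau h(r|x|)}\,\frac{Y_\tau(r|x|)}{Y_\tau(r)}\,dx$$
is holomorphic in $|\tau|<1$. Its integrand is bounded by $C\psi(x)|x|^{-1}$. By dominated convergence, the quotient tends to $1$ as $r\to0$, uniformly for $|\tau|\le1$. By Cauchy's formula, each Taylor coefficient of its logarithm tends to $0$.

Comparing coefficients in (7.1), and also taking $\tau=1$ in the quotient, we obtain
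$$J_k(0,r)=n\int_r^1(h+\dots+h^k)\frac{ds}s+\text{const}+o(1), \tag{7.2}$$
$$-\log m_0(r)=n\int_r^1\frac h{1-h}\frac{ds}s+o(1). \tag{7.3}$$

**Step 3: the choice of $h$.** Let $\phi(t)=\cos t+\cos2t$. It has mean zero. The function $\phi^{k+1}$ has positive mean, because $0$ is a sum of $k+1$ elements of $\{\pm1,\pm2\}$ and all Fourier coefficients of $\phi$ are nonnegative.

Take a smooth cutoff $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. For small $\delta>0$, put
$$f(r)=\delta\chi(r)\omega(r)\phi(\log r).$$
For a bounded periodic function $g$ of mean zero, the second mean value theorem gives
$$\Big|\int_{r_1}^{r_2}\omega(s)^jg(\log s)\frac{ds}s\Big|\le C\omega(r_2)^j,\qquad 0<r_1<r_2\le1. \tag{7.4}$$
In particular, $\int_r^1f\,ds/s$ converges as $r\to0$.

For example 1, let $h$ be the small solution of $h+\dots+h^k=f$. For example 2, let $h/(1-h)=f$. In both cases $h=f+O(f^2)$ is a smooth function of $f$.

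Admissibility implies that $\omega$ is locally Lipschitz, with $0\le\omega'\le\omega/r$. Thus, in $B_1$,
$$|A(x)-I|+|x||DA(x)|\le C\delta\,\omega(|x|). \tag{7.5}$$
Considering $|x-x'|\le|x|/2$ and $|x-x'|>|x|/2$ separately shows that $A\in C^\omega$.

The integrands in (7.3) and (7.2) differ by
$$\frac{h^{k+1}}{1-h}=f^{k+1}+O(|f|^{k+2}).$$
Apply (7.4) with $j=k+1$ to $\phi^{k+1}$ minus its mean. For some $c>0$ we get
$$\int_r^1\frac{h^{k+1}}{1-h}\frac{ds}s=(c+o(1))\int_r^1\omega^{k+1}\frac{ds}s\longrightarrow+\infty.$$
In example 1, $J_k(0,r)$ therefore converges while $m_0(r)\to0$. In example 2, $m_0(r)$ has a positive finite limit while $J_k(0,r)\to-\infty$. Theorem 1 gives both assertions.

**Step 4: uniformity in the pole for $k=1$.** In example 1 we now have $h=f$. Fix $y\in B_1$, and put $M=A(y)$ and $|z|_M=|M^{-1/2}z|$. For small $\delta$, $|z|/2\le|z|_M\le2|z|$. For $0<s<r\le1/4$,
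$$I_y(r)-I_y(s)=\int_{s<|z|_M<r}(A(y+z)-A(y)):D^2\Gamma_M(z)\,dz.$$

Where $|z|_M\le8|y|$, (7.5) gives $|A(y+z)-A(y)|\le C\omega(|y|)|z|/|y|$. This region is absent if $y=0$. Otherwise it contributes at most
$$C\omega(|y|)\min(1,r/|y|)\le C\omega(r).$$

On the remaining shell $\max(s,8|y|)<|z|_M<r$, we have $|A(y+z)-A(z)|\le C\omega(r)|y|/|z|$. Replacing $A(y+z)$ by $A(z)$ therefore costs at most $C\omega(r)$. The kernel $D^2\Gamma_M$ has integral zero on this shell, so the subtracted constant $A(y)$ may be replaced by $I$.

Along each ray, the resulting integral is a bounded multiple of $\int_{r_1}^{r_2}f\,dt/t$ with $r_2\le2r$. This is $O(\omega(r))$ by (7.4). Thus $|I_y(r)-I_y(s)|\le C\omega(r)$, uniformly in $y$ and $s$. Hence $I_y(0)$ exists and satisfies the stated bound. ∎

## References

[B1] P. Bauman, *Equivalence of the Green's functions for diffusion operators in $\mathbb R^n$: a counterexample*, Proc. Amer. Math. Soc. 91 (1984), 64–68.

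[B2] P. Bauman, *Positive solutions of elliptic equations in nondivergence form and their adjoints*, Ark. Mat. 22 (1984), 153–173.

[CFL1] F. Chiarenza, M. Frasca, P. Longo, *Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients*, Ricerche Mat. 40 (1991), 149–168.

[CFL2] F. Chiarenza, M. Frasca, P. Longo, *$W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients*, Trans. Amer. Math. Soc. 336 (1993), 841–853.

[DEK] H. Dong, L. Escauriaza, S. Kim, *On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators: part II*, Math. Ann. 370 (2018), 447–489.

[DK] H. Dong, S. Kim, *On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators*, Comm. Partial Differential Equations 42 (2017), 417–435.

[DKL1] H. Dong, S. Kim, S. Lee, *Note on Green's functions of non-divergence elliptic operators with continuous coefficients*, arXiv:2201.03764.

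[DKL2] H. Dong, S. Kim, S. Lee, *Direct proofs of Harnack inequalities for elliptic and parabolic equations in double divergence form*, arXiv:2612.16117.

[E1] L. Escauriaza, *Weak type-(1,1) inequalities and regularity properties of adjoint and normalized adjoint solutions to linear nondivergence form operators with VMO coefficients*, Duke Math. J. 74 (1994), 177–201.

[E2] L. Escauriaza, *Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form*, Comm. Partial Differential Equations 25 (2000), 821–845.

[FS] E. Fabes, D. Stroock, *The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations*, Duke Math. J. 51 (1984), 997–1016.

[GS] D. Gilbarg, J. Serrin, *On isolated singularities of solutions of second order elliptic differential equations*, J. Analyse Math. 4 (1955/56), 309–340.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

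[HK] S. Hwang, S. Kim, *Green's function for second order elliptic equations in non-divergence form*, arXiv:1712.02160.

[KL] S. Kim, S. Lee, *Estimates for Green's functions of elliptic equations in non-divergence form with continuous coefficients*, arXiv:2103.04071.

[MM1] V. Maz'ya, R. McOwen, *Asymptotics for solutions of elliptic equations in double divergence form*, arXiv:math/0602558.

[MM2] V. Maz'ya, R. McOwen, *On the fundamental solution of an elliptic equation in nondivergence form*, arXiv:0806.4108.
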